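\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbf T}}
\newcommand{\D}{{\mathbf D}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Radial growth and the maximum principle]
{Radial growth in the Korenblum space and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borichev, Lyubarskii, Malinnikova and Thomas found the sharp Hausdorff
measure bound for the set of radii on which a function from the Korenblum
space grows or decays at the extremal rate. We give a short elementary proof
of their theorem. Lavrentiev's estimate of harmonic measure in Lipschitz
domains is replaced by the mean value property on a single circle.
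\end{abstract}

\maketitle

\section{Introduction}

This note concerns the set of radii of the unit disc $\D$ on which a harmonic
or superharmonic function can be large. Two classical facts form the
background; see \cite[Ch.~IV]{P} and \cite{KK}.

\medskip

\noindent{\bf Theorem A.} (Lusin, Privalov) {\em The points of the unit
circle $\T$ at which a harmonic function in $\D$ has non-tangential limit
$+\infty$ form a set of length zero.}

\medskip

\noindent{\bf Theorem B.} (Kahane, Katznelson) {\em Below any positive,
increasing, unbounded function of $|z|$ there is a harmonic function whose
radial limit is $+\infty$ at almost all points of $\T$.}

\medskip

For the majorant $\log\frac e{1-|z|}$, which corresponds to the Korenblum
space \cite{K}, Borichev, Lyubarskii, Malinnikova and Thomas \cite{BLMT}
proved that growth or decay comparable to the majorant itself is confined to
a very small set of radii. They pass from the radii to a union of Stolz
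angles, and bound harmonic measure in this Lipschitz domain from below by a
power of arc length. That bound is the deep ingredient of their proof. It is
quoted from Lavrentiev's theorem \cite[Ch.~VII]{GM}. Eikrem and Malinnikova
\cite{EM} extended the result to harmonic functions with doubling majorants
in the ball by the same scheme, quoting Dahlberg's theorem \cite{D}. These are
the only proofs known to us, and they suggest a question.

\smallskip

{\em $\bullet$ Can the sharp estimate be obtained without the theory of
harmonic measure in Lipschitz domains?}

\smallskip

We show that it can. Take the Poisson integral $h$ of the characteristic
function of a neighborhood of the exceptional set. Divide it by a small power
of the function under study, truncated from below, and consider the outermost
point where the quotient is maximal. The mean value property of $h$ forces
this point to be close to $\T$, and comparison with the origin gives the
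estimate. The proof uses only the Poisson formula, Harnack's inequality and
the first properties of superharmonic functions.

The reduction in Section~2 and the covering at the end of Section~4 follow
\cite{BLMT}. Our Lemma~\ref{l:cone} is a local version of Lemmas 1 and 2 of
that paper; it rests on the same ideas and is proved here in full. The new
part is the extremal point argument, together with Lemma~\ref{l:arc}. The use
of the Poisson integral of a characteristic function as a comparison function
on a union of cones goes back to Calder\'on \cite{C}, and small powers of
supersolutions are familiar from Moser's work \cite{M}.

Section~2 states the theorem and a quantitative estimate that implies both of
its parts. Section~3 contains two local lemmas, and Section~4 completes the
proof.

\section{Formulation of the main result}

Throughout the note
\[
d(z)=1-|z|,\qquad L(z)=\log\frac e{d(z)}\ge 1,\qquad z\in\D .
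\]
Since $1+\log(1/\kappa)\le 1/\kappa$, for $0<\kappa\le1$ we have
\begin{equation}
\label{eq:L}
L(\xi)\le L(z)/\kappa\quad\text{whenever}\quad d(\xi)\ge\kappa\, d(z).
\end{equation}

The Korenblum space $A^{-\infty}$ consists of the analytic functions $f$ in
$\D$ such that $\log|f|\le kL$ for some $k=k(f)>0$. The sets of extremal
growth and decay of $f$ are
\[
D_\pm(f)=\Bigl\{\zeta\in\T:\ \liminf_{r\to1}
\frac{\pm\log|f(r\zeta)|}{|\log(1-r)|}>0\Bigr\}.
\]
Let $\lambda:[0,1)\to[0,\infty)$ be increasing, with $\lambda(0)=0$. The
Hausdorff measure $H_\lambda(E)$ of $E\subset\T$ is the limit, as
$\epsilon\to0$, of the infimum of $\sum_j\lambda(|J_j|)$ over the coverings of
$E$ by arcs $J_j$ of length $|J_j|<\epsilon$.

\begin{theorem}[{\cite[Theorem 1]{BLMT}}]
\label{thm:main}
Suppose that $\lambda(t)=o(t|\log t|^\omega)$ as $t\to0$ for all $\omega>0$,
and let $f\in A^{-\infty}$, $f\not\equiv0$. Then

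{\it (i)} $H_\lambda(D_+(f))=0$, provided that $f$ has no zeros;

{\it (ii)} $H_\lambda(D_-(f))=0$.
\end{theorem}

The condition on $\lambda$ is sharp in both parts
\cite[Proposition 1]{BLMT}.

To treat the two parts together, we consider superharmonic functions $u$ in
$\D$ with $u(0)<\infty$ such that, for some $A>1$, either
\[
\text{(a)}\ \ u\ \text{is harmonic and}\ u\le AL,
\qquad\text{or}\qquad
\text{(b)}\ \ u\ge -AL .
\]
With such a function we associate the set
\[
E(u)=\{\zeta\in\T:\ u(r\zeta)\ge 4L(r\zeta)\ \text{ for }\ -1/2\le r<1\}.
\]
(Prolonging the radii past the origin saves a case distinction in
Lemma~\ref{l:cone}.)

In part (i) put $w=\log|f|$. In part (ii) divide $f$ by a power of $z$ so that
$f(0)\ne0$, which changes neither the hypothesis nor $D_-(f)$, and put
$w=-\log|f|$. The functions $u_n=n(w+n)$, $n\ge1$, satisfy (a) in the first
case and (b) in the second, with $A$ depending on $n$. Let $\zeta$ belong to
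$D_+(f)$ or $D_-(f)$, respectively. Since $w$ is bounded below on compact
subsets of $\D$, there are $\sigma,B>0$ such that
$w(r\zeta)\ge\sigma L(r\zeta)-B$ for $-1/2\le r<1$. Hence $\zeta\in E(u_n)$
for $n\ge\max(B,4/\sigma)$, and so
\begin{equation}
\label{eq:union}
D_\pm(f)\subset\bigcup_{n\ge1}E(u_n).
\end{equation}

Let $m$ denote normalized Lebesgue measure on $\T$. The theorem will follow
from the next estimate.

\begin{proposition}
\label{pr:main}
Let $u$ be as above, $E=E(u)$, and
$E^\epsilon=\{\zeta\in\T:\dist(\zeta,E)<\epsilon\}$. There are
$\gamma=\gamma(A)>0$ and $C=C(A,u(0))$ such that
\[
m(E^\epsilon)\le C\Bigl(\log\frac e\epsilon\Bigr)^{-\gamma},
\qquad 0<\epsilon<1 .
\]
\end{proposition}

\section{Two local estimates}

Fix $u$ and $E=E(u)$ as in Proposition~\ref{pr:main}; we may assume that
$E\ne\emptyset$. First we check that the points where $u\le L$ avoid narrow
cones with vertices in $E$.

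\begin{lemma}
\label{l:cone}
There is $\tau=\tau(A)\in(0,1)$ such that $u(z)\le L(z)$ implies
\[
\dist(z,E)\ge(1+2\tau)\,d(z).
\]
\end{lemma}

\begin{proof}
Let $\zeta\in E$; after a rotation, $\zeta=1$. Put $r=|z|$, $d=1-r$, and write
$z=r+sd/2$ with $s$ complex. Since $\operatorname{Re}s\le0$,
\[
|z-1|^2\ge(1+|s|^2/4)\,d^2 .
\]
So it suffices to bound $|s|$ from below in terms of $A$, and we may assume
that $|s|<1$. Consider
\[
U(t)=u(r+td/2)/L(z),\qquad |t|\le1 .
\]
By \eqref{eq:L}, $L(r+td/2)$ lies between $L(z)/2$ and $2L(z)$. Hence $U\ge2$
on $[-1,1]$, while $U(s)\le1$.

In case (a) the function $2A-U$ is harmonic and non-negative. Harnack's
inequality gives $2A-1\le\frac{1+|s|}{1-|s|}(2A-2)$, so $|s|\ge1/(4A)$.

In case (b) we have $U\ge-2A$. The function
$\psi(t)=\frac2\pi\bigl|\arg\frac{1+t}{1-t}\bigr|$ is positive and harmonic in
the upper and lower halves of $\D$, and equals $1$ on $\T\setminus\{\pm1\}$.
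By the minimum principle, $U+(2A+2)\psi\ge2$ in both halves. Thus
$\psi(s)\ge1/(2A+2)$. This bounds $|s|$ from below, because $\psi(t)\to0$ as
$t\to0$.
\end{proof}

Next we show that, away from the cones over a set, its Poisson integral drops
by half on a fixed portion of a nearby circle. Put
\[
\kappa=\tau^2/32,\qquad S(z)=\{\xi:\ |\xi-z|=(1-\kappa)\,d(z)\}.
\]
The minimum of $d(\xi)$ on $S(z)$ equals $\kappa\,d(z)$.

\begin{lemma}
\label{l:arc}
Let $F\subset\T$ be measurable and
\begin{equation}
\label{eq:h}
h(\xi)=\int_F\frac{1-|\xi|^2}{|\zeta-\xi|^2}\,dm(\zeta).
\end{equation}
If $\dist(z,F)\ge(1+\tau)\,d(z)$, then $h\le h(z)/2$ on an arc $J\subset S(z)$
of angular size $2\kappa$.
\end{lemma}

\begin{proof}
Center $J$ at a point of $S(z)$ nearest to $\T$. For $\xi\in J$ we have
$d(\xi)\le2\kappa\,d(z)$, and so $1-|\xi|^2\le4\kappa(1-|z|^2)$. For
$\zeta\in F$ we also have
\[
|\zeta-\xi|\ge|\zeta-z|-d(z)\ge\frac\tau2\,|\zeta-z| .
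\]
Therefore $h(\xi)\le16\kappa\tau^{-2}h(z)=h(z)/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Define $h$ by \eqref{eq:h} with $F=E^\epsilon$, so that $0<h\le1$. Set
\[
W=\max(u,L),\qquad \gamma=\frac{\kappa^2}{7(A+2)},\qquad
q=\frac h{W^\gamma}.
\]
The function $q$ is upper semicontinuous, $q(0)>0$, and $q\le L^{-\gamma}$
tends to $0$ at $\T$. Hence $q$ attains a positive maximum, and the points
where it does so form a compact subset of $\D$. Let $z$ be such a point of
largest modulus.

\smallskip

{\em Step 1: $u(z)\le L(z)$.} Otherwise $W=u$ in a disc centered at $z$. There
$u^\gamma$ is superharmonic, being an increasing concave function of a
positive superharmonic function. So $q(z)u^\gamma-h$ is superharmonic and
non-negative in this disc, and it vanishes at the center. By the minimum
principle it vanishes identically. Thus $q=q(z)$ in the whole disc, contrary
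to the choice of $z$.

\smallskip

{\em Step 2: $\tau\,d(z)<\epsilon$.} Suppose not. By Step 1 and
Lemma~\ref{l:cone},
\[
\dist(z,E^\epsilon)\ge(1+2\tau)\,d(z)-\epsilon\ge(1+\tau)\,d(z),
\]
so Lemma~\ref{l:arc} gives an arc $J\subset S(z)$ on which $h/h(z)\le1/2$.
Since $q\le q(z)$ and $W(z)=L(z)$, everywhere in $\D$ we have
\[
\frac h{h(z)}\le\Bigl(\frac W{L(z)}\Bigr)^\gamma\le1+\gamma\,\frac W{L(z)} .
\]
Together these two bounds give
\begin{equation}
\label{eq:circle}
\frac h{h(z)}\le1-\frac12\chi_J+\gamma\,\frac W{L(z)}
\qquad\text{on } S(z).
\end{equation}

The mean of $W$ over $S(z)$ is at most $(A+2)L(z)/\kappa$. Indeed,
$L\le L(z)/\kappa$ on $S(z)$ by \eqref{eq:L}. In case (a) we have $W\le AL$.
In case (b) we have $W\le u+(A+1)L$, and the mean of the superharmonic
function $u$ is at most $u(z)\le L(z)$.

Now average \eqref{eq:circle} over $S(z)$. Since $h$ is harmonic, we get
\[
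1\le1-\frac\kappa{2\pi}+\gamma\,\frac{A+2}\kappa
 =1-\frac\kappa{2\pi}+\frac\kappa7<1,
\]
a contradiction.

\smallskip

By Step 2 and \eqref{eq:L},
$\log(e/\epsilon)=L(1-\epsilon)\le L(z)/\tau$. Since $W(0)=u(0)$, we conclude
that
\[
\frac{m(E^\epsilon)}{u(0)^\gamma}=q(0)\le q(z)\le L(z)^{-\gamma}
\le\Bigl(\tau\log\frac e\epsilon\Bigr)^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be one of the sets $E(u_n)$ in \eqref{eq:union}. Divide $\T$ into
$N\ge7$ arcs of length $\epsilon=2\pi/N$. The arcs that meet $E$ lie in
$E^\epsilon$, so there are at most $N\,m(E^\epsilon)$ of them. By
Proposition~\ref{pr:main} and the hypothesis on $\lambda$ with
$\omega=\gamma$,
\[
H_\lambda(E)\le\liminf_{N\to\infty}N\,m(E^\epsilon)\,\lambda(\epsilon)
\le2\pi C\lim_{\epsilon\to0}
\frac{\lambda(\epsilon)}{\epsilon\,|\log\epsilon|^\gamma}=0 .
\]
Both (i) and (ii) now follow from \eqref{eq:union} by countable
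subadditivity.
\end{proof}

\end{document}
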